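\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}
\title{\bf Seebeck effect of the QGP medium: from the exact solution of the novel relaxation time approximation to leading-log QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A temperature gradient in a quark-gluon plasma (QGP) of finite baryon density induces an electric field, which is measured by the Seebeck coefficient $S$. Since the charges of the $u$, $d$ and $s$ quarks add up to zero, $S$ at equal chemical potentials is an effect of the quark mass differences, and even its sign is sensitive to the collision integral. We first solve the linearized Boltzmann equation exactly in the novel relaxation time approximation (RTA). We prove that $S<0$ at every temperature and every positive chemical potential, for current and quasiparticle masses, and for every flavor-independent relaxation time $\tau\propto\omega^\gamma$ with $0\le\gamma\le1$. This corrects the positive values reported for this model. We then replace the model by the QCD collision integral with a massive strange quark, at leading logarithmic order in the coupling $g$ and first order in the baryon chemical potential $\mu_B$. There we show that $S>0$ for $gT\ll m_s\le0.7\,T$ and $S<0$ for $m_s\ge2.5\,T$. For $m_s\ll T$, two-sided analytic bounds fix the leading-log coefficient to within $3\%$, and its largest value lies between $0.043$ and $0.046$ in units of $\mu_B/(eT)$. The positive sign arises because the mass cuts off the conversion of strange quarks into gluons, an effect which none of the above relaxation time models can reproduce.
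\end{abstract}

\section{Introduction}
The quark-gluon plasma (QGP) produced in heavy ion collisions is hotter at its center than at its edge. At finite baryon density such a gradient drives an electric current. The electric field needed to cancel this current, per unit temperature gradient, is the Seebeck coefficient. It has been estimated for the hadron gas \cite{Bhatt}, for the Nambu--Jona-Lasinio model \cite{Abhishek,Kubo} and for several kinetic models of the QGP \cite{DeyPatra,KhanPatra,Wani,Nayak}.

Most of these estimates use the relaxation time approximation (RTA) \cite{AW}, which violates the conservation laws when the relaxation time depends on energy. Rocha, Denicol and Noronha removed this defect with the novel RTA \cite{RDN}, which was extended to mixtures in ref.~\cite{RD}. Shaikh, Rath, Dash and Panda applied it to the Seebeck effect \cite{SRDP}. They reported a coefficient that is positive for quasiparticle masses and that turns from positive to negative with rising temperature for current masses. However, their appendix takes the unknown deviation $\delta f$ out of the momentum integrals of the collision term. This is not allowed for a momentum-dependent $\delta f$, and the resulting operator no longer conserves momentum. Their eq.~(18) also counts the electric force twice.

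A related line of work concerns the diffusion matrix of the conserved charges. It has been evaluated numerically with model cross sections and in the RTA \cite{Greif,Fotakis,Das,Bhadury,Sahu}, and ref.~\cite{Zhang} expressed the thermopower of hadronic matter through it. From the QCD collision integral itself, flavor diffusion of massless quarks was obtained by Arnold, Moore and Yaffe \cite{AMY1,AMY2}. It was extended to finite density at leading logarithmic (leading-log) order by Chen {\em et al.} \cite{Chen} and at full leading order by Danhoni and Moore \cite{DM}. For three degenerate flavors at equal chemical potentials, however, the Seebeck coefficient vanishes identically. To our knowledge, the mass effect that produces it has not been derived from the QCD collision integral, and its sign has not been established in general even in the RTA.

In the present work we address both questions. For the novel RTA we prove a sign rule that holds for all temperatures and chemical potentials. For leading-log QCD we derive the Seebeck coefficient for an arbitrary strange quark mass and enclose it between analytic bounds. The two collision integrals turn out to give opposite signs over a wide range of masses.

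Section 2 sets up the Boltzmann equation and solves it in the novel RTA. Section 3 derives the Seebeck coefficient for both collision integrals. Section 4 presents the results and their range of validity, and section 5 gives a summary. The longer derivations are in the appendices.

\medskip
\noindent\textbf{Notations and conventions:} The index $f=u,d,s$ labels flavors, with charges $q_f=\frac e3(2,-1,-1)$. The index $i$ runs over quarks, antiquarks and gluons, with degeneracies $g_i=6,6,16$. Species $i$ carries the flavor numbers $N_{fi}=0,\pm1$, the quark number $N_i=\sum_fN_{fi}$ and the charge $q_i=\sum_fq_fN_{fi}$. We write $\beta=1/T$, $\omega=\sqrt{p^2+m_i^2}$ and $\mathbf v=\mathbf p/\omega$. The net flavor densities are $n_f$, with $n=\sum_fn_f$ and $n_Q=\sum_fq_fn_f$, and $w$ is the enthalpy density. Unless stated otherwise, all flavors have the chemical potential $\mu=\mu_B/3>0$.

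\section{Relativistic Boltzmann transport equation with a conserving collision integral}
The distribution functions obey
\begin{equation}\label{rbte}
\frac{\partial f_i}{\partial t}+\mathbf v\cdot\nabla f_i+(q_i\mathbf E-\nabla\omega)\cdot\frac{\partial f_i}{\partial\mathbf p}=C_i[f],
\end{equation}
where the force $-\nabla\omega$ is present if the masses depend on the medium. For a small flow velocity $\mathbf u$ we write $f_i=f_{eq,i}+W_i\phi_i$, with
\begin{equation}
f_{eq,i}=\frac1{e^{\beta(\omega-\mathbf p\cdot\mathbf u-\sum_fN_{fi}\mu_f)}\pm1},\qquad W_i=\beta f_{eq,i}(1\mp f_{eq,i}).
\end{equation}
The upper signs refer to fermions. The linearized collision term is $C_i=-W_i(L\phi)_i$, where $L$ is symmetric and nonnegative in the scalar product
\begin{equation}
\langle a,b\rangle=\sum_ig_i\int\frac{d^3p}{(2\pi)^3}\,W_i\,a_ib_i .
\end{equation}
Let the gradients and the field point along $z$, and define the functions $P_i=p_z$ and $(j_f)_i=N_{fi}v_z$. Integration by parts gives $\langle P,P\rangle=w$ and $\langle P,j_f\rangle=n_f$. Momentum conservation means $LP=0$, and $P$ is the only zero mode with the angular dependence of $p_z$.

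At first order in gradients the left-hand side of eq.~\eqref{rbte} is evaluated on $f_{eq,i}$. The mass gradients cancel between its second and third terms, and its vector part gives
\begin{equation}\label{lin0}
L\phi=\sum_fj_f\,\mathcal E_f-P\Big(\partial_tu_z+\frac{\partial_zT}T\Big),\qquad \mathcal E_f=q_fE-T\partial_z\Big(\frac{\mu_f}T\Big).
\end{equation}
A solution exists only if the right-hand side is orthogonal to $P$, that is, if
\begin{equation}\label{euler}
w\Big(\partial_tu_z+\frac{\partial_zT}T\Big)=\sum_fn_f\mathcal E_f .
\end{equation}
This is the Euler equation. At uniform $\mu_f$ it reads $w\,\partial_tu_z=n_QE-s\,\partial_zT$, with $s$ the entropy density. A conserving collision integral is thus compatible with a static medium at uniform $\mu_f$ only if $n_QE=s\,\partial_zT$. That condition expresses mechanical balance, is independent of the collisions, and cannot be met in a neutral plasma. A fireball is free to accelerate, so we keep $\partial_tu_z$ and eliminate it with eq.~\eqref{euler}:
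\begin{equation}\label{lin}
L\phi=X,\qquad X=\sum_f\hat\jmath_f\,\mathcal E_f,\qquad \hat\jmath_f=j_f-\frac{n_f}wP .
\end{equation}

In the novel RTA \cite{RDN,RD}, $L=\tau^{-1}(1-\Pi)$. Here $\tau_i(\omega)$ is the relaxation time, and $\Pi$ is the orthogonal projector, in the product $\langle\,\cdot\,,\tau^{-1}\cdot\,\rangle$, on the collision invariants of the mixture. The energy and the flavor numbers are even in $\mathbf p$ and do not contribute to a vector perturbation, so that
\begin{equation}\label{nrta}
L\phi=\frac1\tau\left[\phi-P\,\frac{\langle P,\tau^{-1}\phi\rangle}{\langle P,\tau^{-1}P\rangle}\right].
\end{equation}
Since $\langle P,X\rangle=0$, we have $L(\tau X)=X$. The exact solution of eq.~\eqref{lin} in the Landau rest frame, $\langle P,\phi\rangle=0$, is therefore
\begin{equation}\label{sol}
\phi=\tau X-\frac{\langle P,\tau X\rangle}w\,P .
\end{equation}

\section{Seebeck coefficient of the QGP medium}
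For any $L$, the flavor currents in the rest frame are
\begin{equation}
J_f=\langle\hat\jmath_f,\phi\rangle=\sum_{f'}\sigma_{ff'}\mathcal E_{f'},\qquad \sigma_{ff'}=\langle\hat\jmath_f,L^{-1}\hat\jmath_{f'}\rangle .
\end{equation}
As in ref.~\cite{SRDP}, we keep the chemical potentials uniform and define $S$ by $E=S\,\partial_zT$ at vanishing electric current, $\sum_fq_fJ_f=0$. This gives
\begin{equation}\label{S}
S=-\frac1T\,\frac{\sum_{ff'}q_f\sigma_{ff'}\mu_{f'}}{\sum_{ff'}q_f\sigma_{ff'}q_{f'}} .
\end{equation}
One may instead keep the pressure uniform, $s\,\partial_zT+n\,\partial_z\mu=0$. This multiplies $S$ by $w/(\mu n)>0$, so all statements about its sign hold in that convention too.

A plasma with a single flavor has $S=-\mu/(q_fT)$ for every conserving collision integral, as is familiar from relativistic hydrodynamics \cite{HKMS}. For three degenerate flavors at equal chemical potentials, $\sum_{f'}\sigma_{ff'}$ does not depend on $f$ (see refs.~\cite{Chen,FLG} for such symmetry relations). Then $S=0$, because $\sum_fq_f=0$.

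Charge conjugation makes $\sigma_{ff'}$ even in $\mu$. At $\mu=0$ it is diagonal, $\sigma_{ff'}=\sigma_f\delta_{ff'}$, for both collision integrals considered here. Hence
\begin{equation}\label{Ssmall}
S=-\frac{\mu_B}{eT}\,\frac{2\sigma_u-\sigma_d-\sigma_s}{4\sigma_u+\sigma_d+\sigma_s}+O(\mu_B^3).
\end{equation}

\medskip
\noindent\textbf{Novel RTA.} Equation~\eqref{sol} gives $\sigma_{ff'}=\langle\hat\jmath_f,\tau\hat\jmath_{f'}\rangle$. This has the form of the diffusion matrix obtained in refs.~\cite{Das,Zhang} by imposing the Landau condition on the ordinary RTA. Let $\rho_i(\omega)=g_i(\omega^2-m_i^2)^{3/2}/(6\pi^2)$ for $\omega>m_i$, and $\rho_i=0$ otherwise. Then, for arbitrary $\mu$,
\begin{equation}\label{Srta}
S=-\frac\mu T\,\frac{Q_2}{Q_1},
\end{equation}
where
\begin{align}
Q_1&=\sum_i\int_0^\infty d\omega\,\rho_iW_i\,\frac{\tau_i}\omega\Big(q_i-\frac{n_Q\omega}w\Big)^2,\\
Q_2&=\sum_i\int_0^\infty d\omega\,\rho_iW_i\,\frac{\tau_i}\omega\Big(q_i-\frac{n_Q\omega}w\Big)\Big(N_i-\frac{n\omega}w\Big).\label{Q2}
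\end{align}
The sums include the gluons.

\medskip
\noindent\textbf{Leading-log QCD.} We now take $\ell=\ln(1/g)\gg1$ and $m_u,m_d\ll gT$, with $m_s$ arbitrary. Two kinds of processes are enhanced by a logarithm \cite{AMY1}. Soft gluon exchange makes a quark diffuse in momentum space. Soft quark exchange, in $qg\to gq$ and $q\bar q\to gg$, converts it into a gluon. The second logarithm is cut off by the larger of $gT$ and the mass of the exchanged quark. For $m_f\ll T$ it equals $\theta_f\ell$, with
\begin{equation}\label{theta}
\theta_f=\frac{\ln\big[T/\max(m_f,gT)\big]}{\ln(1/g)} .
\end{equation}
Thus $\theta_u=\theta_d=1$. If $m_s/T$ is kept fixed as $g\to0$, there is no such logarithm for the strange quark and $\theta_s=0$.

With momenta and masses in units of $T$, and $W=1/[4\cosh^2(\omega/2)]$, we find (see appendix \ref{appB})
\begin{equation}\label{sigmaLL}
\sigma_f=\frac{8T}{\pi g^4\ell}\,G_f ,
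\end{equation}
\begin{equation}\label{Gf}
G_f=\max_{\chi(p)}\int_0^\infty dp\left[2p^2vW\chi-W\big(\mathcal D_Lp^2\chi'^2+2\mathcal D_T\chi^2\big)-\frac{2\theta_f}9\,\frac{p\,\chi^2}{2\sinh p}\right].
\end{equation}
Here $\mathcal D_L$ and $\mathcal D_T$ are the eigenvalues, along and across $\mathbf v$, of the tensor
\begin{equation}\label{calD}
\mathcal D^{jk}(v)=\frac89D^{jk}(v,1)+\frac2{3\pi^2}\int_0^\infty dp'\,p'^2\,W(\omega')\,D^{jk}(v,p'/\omega'),
\end{equation}
where $\omega'=\sqrt{p'^2+m_s^2}$ and
\begin{equation}\label{D}
D^{jk}(v,v')=\frac2{v'}\int\frac{d\Omega_{\hat n}}{4\pi}\,\hat n^j\hat n^k\,\Theta(v'-|x|)\left[1+\frac{(v^2-x^2)(v'^2-x^2)}{2(1-x^2)^2}\right],\qquad x=\hat{\mathbf n}\cdot\mathbf v .
\end{equation}
The first term of eq.~\eqref{calD} describes scattering on gluons and light quarks, and the second describes scattering on strange quarks. The prefactor of eq.~\eqref{sigmaLL} cancels in eq.~\eqref{Ssmall}, which becomes
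\begin{equation}\label{SLL}
S=\frac{\mu_B}{eT}\,\frac{r-1}{r+5},\qquad r=\frac{G_s}{G_u} .
\end{equation}
This expression contains no model parameter.

\section{Results and discussions}
\noindent\textbf{Sign in the novel RTA.} Suppose that $m_u\le m_d$ and $m_u\le m_s$, with the three masses not all equal. Suppose also that quarks and antiquarks share a relaxation time $\tau(\omega)>0$ such that $\tau$ is nondecreasing and $\tau/\omega$ is nonincreasing. The mass and the relaxation time of the gluons are arbitrary. Then (see appendix \ref{appA})
\begin{equation}\label{sign}
\boxed{\,S<0\quad\text{for all }T>0\text{ and }\mu>0 .\,}
\end{equation}
No expansion in $\mu/T$ or $m_f/T$ is involved. The assumptions cover $\tau=\tau_0(\beta\omega)^\gamma$ for $0\le\gamma\le1$, including the value $\gamma=1/2$ used in ref.~\cite{SRDP}. They also cover both mass scenarios of that work. Indeed, its quasiparticle masses $(m_f^2+\sqrt2\,m_fm_t+m_t^2)^{1/2}$, with a common thermal mass $m_t$, are ordered like the current masses. Neither the positive values nor the sign change reported there is therefore a property of the novel RTA.

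The dependence on $\gamma$ and $T$ can also be settled. At first order in $\mu_B$, eq.~\eqref{Ssmall} states that $-eTS/\mu_B$ is the average of $(2-y)/(4+y)$, where $y=(\rho_d+\rho_s)/\rho_u$, with the weight
\begin{equation}
(4\rho_u+\rho_d+\rho_s)\,\omega^{\gamma-1}\cosh^{-2}(\omega/2T).
\end{equation}
The averaged function is nonincreasing in $\omega$, because $y$ is nondecreasing. The derivatives of the average with respect to $\gamma$ and $T$ are its covariances with the increasing functions $\ln\omega$ and $(\omega/T^2)\tanh(\omega/2T)$, and both are negative. At this order and at fixed masses, $|S|$ thus decreases with $\gamma$ and with $T$.

For $m_f\ll T$ we use $\rho_f\propto\omega^3-\frac32m_f^2\omega$ and $\int_0^\infty\omega^aW d\omega=T^a\,\Gamma(a+1)\eta(a)$, where $\eta$ is the Dirichlet eta function. This gives
\begin{equation}\label{closed}
S\simeq-c_\gamma\,\frac{\mu_B\,(m_s^2+m_d^2-2m_u^2)}{eT^3},\qquad c_\gamma=\frac{\eta(\gamma)}{4(\gamma+1)(\gamma+2)\,\eta(\gamma+2)} .
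\end{equation}
In particular, $c_0=3/(4\pi^2)\simeq0.0760$ and $c_{1/2}\simeq0.0465$.

\medskip
\noindent\textbf{Leading-log QCD for $m_s\ll T$.} Here the kinematics is massless, and the mass enters only through $\theta_s$. We obtain (see appendix \ref{appC})
\begin{equation}\label{light}
\boxed{\,S=\frac{\mu_B}{eT}\,\frac{\xi\,(1-\theta_s)}{6-5\xi\,(1-\theta_s)},\qquad 0.213<\xi<0.223 ,\,}
\end{equation}
where the bounds on the function $\xi(\theta_s)$ hold for all $0\le\theta_s<1$. The Seebeck coefficient vanishes at $\theta_s=1$ and is positive otherwise. It grows as $\theta_s$ decreases, and for $\theta_s\to0$ it reaches
\begin{equation}\label{plateau}
0.043<\frac{eTS}{\mu_B}<0.046 .
\end{equation}

The massless results of ref.~\cite{AMY1} provide two checks. First, our bounds on $G_u$ place the flavor diffusion constant $\sigma_u/T^2$ between $11.85$ and $11.91$ in units of $1/(g^4T\ell)$, and the value in table III of that work is $11.8688$. Second, six massless flavors lead to the same variational problem as $\theta_s=3/4$, with the momentum diffusion rate multiplied by $4/3$. The corresponding entry, $9.4145$, gives $\xi(3/4)=0.218$.

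\medskip
\noindent\textbf{Leading-log QCD at fixed $m_s/T$.} With the full mass dependence of eq.~\eqref{Gf} we obtain (see appendix \ref{appD})
\begin{equation}\label{heavy}
\boxed{\,S>0\ \text{ for }\ 0<\frac{m_s}T\le0.7,\qquad S<0\ \text{ for }\ \frac{m_s}T\ge2.5 .\,}
\end{equation}
The coefficient starts from the value \eqref{plateau} at small $m_s/T$, reverses its sign between these two masses, and tends to $-\mu_B/(5eT)$ for $m_s/T\to\infty$.

The difference between eqs.~\eqref{sign} and \eqref{heavy} has a simple origin. In the RTA a mass only makes the strange quarks fewer and slower, so that $\sigma_s<\sigma_u$. In QCD it also suppresses their conversion into gluons, which causes about $22\%$ of the resistance of a light flavor. This effect is complete while the kinematic suppression is still small, and then $\sigma_s>\sigma_u$. A relaxation time model of the above class must be given a flavor-dependent $\tau$ to describe it.

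The limit $g\to0$ at fixed $m_s/T$ is the one in which it is consistent to combine a leading-log relaxation time with a strange quark that has only its current mass, as is done in the current mass scenario of ref.~\cite{SRDP}. The values used there, $m_s=0.1$ GeV and $T\ge0.16$ GeV, all satisfy $m_s/T<0.7$. In this limit the novel RTA and QCD have opposite signs over that whole range.

Equations \eqref{light} and \eqref{heavy} are asymptotic statements. They receive relative corrections of order $\mu^2/T^2$, and corrections of order $1/\ell$ to $eTS/\mu_B$. At the couplings reached in heavy ion collisions one has $m_s<gT$, so the leading-log term vanishes. The sign is then decided by subleading terms, which we have not computed, and we make no claim about it.

\medskip
\noindent\textbf{Strangeness-neutral medium.} The strong sensitivity to the collision integral is specific to equal chemical potentials. For $\mu_u=\mu_d=\mu$ and $\mu_s=0$, eq.~\eqref{S} gives
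\begin{equation}
S=-\frac3{5+r}\,\frac\mu{eT}+O(\mu^3).
\end{equation}
For $m_s\ll T$, the bounds of eq.~\eqref{light} imply $1\le r<1.288$. Hence $0.477<-eTS/\mu\le0.5$ at leading-log order, whatever the value of $\theta_s$.

\section{Summary}
We have determined the Seebeck coefficient of the three-flavor QGP for two conserving collision integrals. In the novel RTA the linearized Boltzmann equation was solved exactly. The coefficient was proved to be negative at all temperatures and positive chemical potentials, for a class of relaxation times that contains the usual power laws. In leading-log QCD at small chemical potential, it was reduced to a one-dimensional variational problem for any strange quark mass. Analytic bounds show that it is positive for $gT\ll m_s\le0.7\,T$ and negative for $m_s\ge2.5\,T$, and they fix it to within $3\%$ for $m_s\ll T$. The regime $m_s\lesssim gT$ requires the mass dependence of the full leading-order collision integral and remains open.

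\appendix
\numberwithin{equation}{section}

\section{Derivation of equations (\ref{sigmaLL})--(\ref{D})}\label{appB}
We set $T=1$ and $\mu=0$, and follow the method of ref.~\cite{AMY1} while keeping the strange quark mass. The diagonal conductivity is
\begin{equation}\label{var}
\sigma_f=\max_\phi\big[2\langle j_f,\phi\rangle-\langle\phi,L\phi\rangle\big].
\end{equation}
The form $\langle\phi,L\phi\rangle$ is the sum over processes $ab\to cd$ of the equilibrium collision rate, weighted with $\frac12(\phi_a+\phi_b-\phi_c-\phi_d)^2$. Collinear splittings carry no large logarithm \cite{AMY2}, and a mass $m_s\gg gT$ suppresses them further. The source is odd under charge conjugation, so $\phi_{\bar q}=-\phi_q$ and $\phi_g=0$.

\medskip
\noindent\textbf{Gluon exchange.} Consider a quark of velocity $\mathbf v$ and targets $b$ of momentum $\mathbf p'$, velocity $\mathbf v'$ and Casimir $C_b$. For momentum transfers $g\ll q\ll1$ the scattering rate is, for any masses,
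\begin{equation}
d\Gamma=g^4C_F\sum_b\frac{g_bC_b}8\int\frac{d^3p'}{(2\pi)^3}W_b\;\frac{d^3q}{(2\pi)^2}\,\delta\big(\mathbf q\cdot(\mathbf v-\mathbf v')\big)\,\frac{(1-\mathbf v\cdot\mathbf v')^2}{[q^2-(\mathbf q\cdot\mathbf v)^2]^2},
\end{equation}
with $C_F=4/3$. This leads to the relativistic Landau kernel \cite{BB}; the case of massless targets is treated in ref.~\cite{MT}. The change of $\phi$ in a collision is $\mathbf q\cdot(\nabla_p\phi_a-\nabla_{p'}\phi_b)$. The cross term in its square cancels between quark and antiquark targets. What remains is
\begin{equation}\label{FP}
\sum_ig_i\int\frac{d^3p}{(2\pi)^3}\,W_i\,\tfrac12\kappa^{jk}\,\partial_j\phi_i\,\partial_k\phi_i,\qquad \kappa^{jk}=\int d\Gamma\,q^jq^k .
\end{equation}
Put $\mathbf q=q\hat{\mathbf n}$ and $x=\hat{\mathbf n}\cdot\mathbf v$. The radial integral is $\int dq/q=\ell$. The average over the direction of $\mathbf v'$ is
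\begin{equation}
\overline{\delta(x-\hat{\mathbf n}\cdot\mathbf v')(1-\mathbf v\cdot\mathbf v')^2}=\frac{\Theta(v'-|x|)}{2v'}\Big[(1-x^2)^2+\tfrac12(v^2-x^2)(v'^2-x^2)\Big].
\end{equation}
Hence
\begin{equation}
\kappa^{jk}=\frac{g^4\ell}{3\pi}\sum_b\frac{g_bC_b}8\int\frac{d^3p'}{(2\pi)^3}W_b\,D^{jk}(v,v').
\end{equation}
The weight multiplying $D^{jk}$ equals $1$ for the gluons, $1/6$ for each light flavor, and $\pi^{-2}\int dp'\,p'^2W(\omega')$ for the strange flavor. Therefore $\kappa^{jk}=\kappa_0\mathcal D^{jk}$, with $\kappa_0=g^4\ell/(2\pi)$.

\medskip
\noindent\textbf{Quark exchange.} Let $m_f\ll1$, and let $\hat s$ and $\hat u$ be Mandelstam variables. For $|\hat u|\ll\hat s$ the squared Compton amplitude, averaged over the states of the incoming quark and summed over all others, is $4C_F^2g^4\hat s/(m_f^2-\hat u)$. The other mass terms contribute to the cross section at relative order $m_f^2/\hat s$. The medium screens the exchange for $|\hat u|\lesssim g^2$, so the integral over $\hat u$ gives the logarithm $2\theta_f\ell$. The cross section is then $C_F^2g^4\theta_f\ell/(2\pi\hat s)$.

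We multiply it by the flux factor $\hat s/(2pp')$ and integrate over the target. Its statistical factor is $f_B(1-f_F)=1/(2\sinh p')$, where $f_B$ and $f_F$ are the Bose and Fermi functions. Annihilation contributes equally. The total conversion rate is
\begin{equation}
\Gamma_c=2\,\frac{C_F^2g^4\theta_f\ell}{4\pi p}\int\frac{d^3p'}{(2\pi)^3}\frac1{2p'\sinh p'}=\frac{\kappa_0}2\,\frac{2\theta_f}{9p}.
\end{equation}
The kernel does not depend on the angle between $\mathbf p$ and $\mathbf p'$, so the cross terms $\phi(\mathbf p)\phi(\mathbf p')$ vanish for a vector perturbation. Conversion thus adds $f_F(1+f_B)\Gamma_c\phi_i^2=\Gamma_c\phi_i^2/(2\sinh p)$ to the integrand of eq.~\eqref{FP}. If $m_f$ is of order one or larger, the exchange has no infrared logarithm and this term is absent.

Neither contribution couples different flavors, so $\sigma_{ff'}$ is diagonal. We insert $\phi_q=(2/\kappa_0)\chi(p)\,p_z/p$ in eq.~\eqref{var}, sum over the $12$ quark and antiquark states, and average over angles. The result is $\sigma_f=4G_f/(\pi^2\kappa_0)$, which is eq.~\eqref{sigmaLL}.

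\section{Derivation of equation (\ref{sign})}\label{appA}
Since $Q_1>0$, we must show that $Q_2>0$. Define
\begin{equation}
\rho=\rho_u+\rho_d+\rho_s,\qquad \Delta=2\rho_u-\rho_d-\rho_s\ge0,\qquad W_\pm=W_q\pm W_{\bar q}.
\end{equation}
As functions of $\omega$, the $W_\pm$ are the same for all flavors, and $W_+>W_->0$ for $\omega>0$. All integrals below are over $\omega>m_u$. The densities and the quark part $w_q$ of the enthalpy are
\begin{equation}\label{dens}
n=\int\rho W_-,\qquad n_Q=\frac e3\int\Delta W_->0,\qquad w_q=\int\rho\,\omega W_+ .
\end{equation}
Let $[\,\cdot\,]_n$, $[\,\cdot\,]_Q$ and $[\,\cdot\,]_w$ denote the normalized averages with these three integrands as weights. We multiply out eq.~\eqref{Q2} and drop the gluon term, which is a positive multiple of $n\,n_Q$. With $b=w_q/w$ this gives
\begin{equation}\label{Q2b}
Q_2\ge\frac{n\,n_Q}{w_q}\Big\{A-b\big([\tau]_Q+[\tau]_n\big)+b^2[\tau]_w\Big\},\qquad A=\frac{w_q}n\,\frac{\int\Delta W_+\tau/\omega}{\int\Delta W_-}.
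\end{equation}

We need two monotonicity properties. First, $(\omega^2-m_f^2)/(\omega^2-m_u^2)$ is nondecreasing for $m_f\ge m_u$. Hence $y=(\rho_d+\rho_s)/\rho_u$ is nondecreasing, and $\Delta/\rho=(2-y)/(1+y)$ is nonincreasing. Second, in units of $T$,
\begin{equation}
h(\omega)\equiv\frac{W_-}{W_+}=\frac{\sinh\omega\sinh\mu}{1+\cosh\omega\cosh\mu},\qquad
h''=\sinh\omega\sinh\mu\,\frac{1-\cosh\omega\cosh\mu-2\cosh^2\mu}{(1+\cosh\omega\cosh\mu)^3}<0 .
\end{equation}
Since $h$ is concave and $h(0)=0$, the function $\omega/h$ is increasing.

We now use Chebyshev's integral inequality: two functions that are monotonic in the same sense have nonnegative covariance under any probability measure. The averages $[\,\cdot\,]_Q$ and $[\,\cdot\,]_w$ are obtained from $[\,\cdot\,]_n$ by reweighting with $\Delta/\rho$ and $\omega/h$, respectively. Therefore
\begin{equation}
[\tau]_Q\le[\tau]_n\le[\tau]_w,\qquad [\tau/\omega]_Q\ge[\tau/\omega]_n .
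\end{equation}
Using $W_+>W_-$ in both factors of $A$, and then Chebyshev's inequality for $\omega$ and $\tau/\omega$, we get
\begin{equation}
A>[\omega]_n\,[\tau/\omega]_Q\ge[\omega]_n\,[\tau/\omega]_n\ge[\tau]_n .
\end{equation}
The curly bracket in eq.~\eqref{Q2b} is thus strictly larger than $[\tau]_n(1-b)^2\ge0$. This proves eq.~\eqref{sign}.

\section{Derivation of equation (\ref{light})}\label{appC}
For massless kinematics $\mathcal D^{jk}=\delta^{jk}$. Then $G_f=G(2\theta_f/9)$, where $G(\lambda)$ denotes eq.~\eqref{Gf} with $\lambda$ in place of $2\theta_f/9$. Put $\chi=p\psi$ and $t=\tanh(\omega/2)$. For any mass $dW/dp=-vtW$, and an integration by parts gives
\begin{equation}\label{ibp}
\int dp\,W\big(p^2\chi'^2+2\chi^2\big)=\int dp\,p^3W\big(p\,\psi'^2+vt\,\psi^2\big).
\end{equation}
In the massless case $1/(2\sinh p)=W/t$. With $d\nu=p^3W\,dp$ we obtain
\begin{equation}\label{Gl}
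G(\lambda)=\max_\psi\int d\nu\,\big(2\psi-p\,\psi'^2-U\psi^2\big),\qquad U=t+\frac\lambda t\ge2\sqrt\lambda .
\end{equation}
The moments $I_k=\int U^kd\nu$ follow from $Wt=-W'$, $Wt^2=(2W''+W)/3$, $W/t=1/(2\sinh p)$ and $W/t^2=f_B(1+f_B)$. They are
\begin{equation}
I_0=\tfrac92\zeta(3),\qquad I_1=\frac{\pi^2}2+\frac{\pi^4}{16}\lambda,\qquad I_2=4\ln2+\zeta(3)\big(\tfrac32+9\lambda+6\lambda^2\big).
\end{equation}
The constant $\psi_0=I_0/I_1$, which reproduces the one-term approximation of ref.~\cite{AMY1}, gives the lower bound $I_0^2/I_1$. For an upper bound we complete squares, in the manner of complementary variational principles \cite{Arthurs}. With $\psi=\psi_0+\psi_1$, the functional in eq.~\eqref{Gl} equals
\begin{equation}
\frac{I_0^2}{I_1}+\int d\nu\,\big[2(1-\psi_0U)\psi_1-p\,\psi_1'^2-U\psi_1^2\big]\le\frac{I_0^2}{I_1}+\int d\nu\,\frac{(1-\psi_0U)^2}U .
\end{equation}
Consequently,
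\begin{equation}\label{two}
\frac{I_0^2}{I_1}\le G(\lambda)\le\frac{I_0^2}{I_1}+\frac1{2\sqrt\lambda}\Big(\frac{I_0^2I_2}{I_1^2}-I_0\Big).
\end{equation}
With $I_0=5.409256$, these closed expressions take the following values, the bounds being rounded outward.
\begin{center}
\begin{tabular}{ccccc}
\hline
$\lambda$&$I_1$&$I_2$&lower bound&upper bound\\ \hline
$2/9$&6.287706&7.335953&4.6535&4.6749\\
$1/4$&6.456819&7.731074&4.5316&4.5484\\
$1/2$&7.978836&11.788016&3.6672&3.6734\\ \hline
\end{tabular}
\end{center}

For $\lambda=0$ we add to eq.~\eqref{Gl} the vanishing integral
\begin{equation}
2a\int dp\,(p^3W\psi)'=2a\int d\nu\,\big[\psi'+(3/p-t)\psi\big],
\end{equation}
where $a$ is a constant. Maximizing the integrand over $\psi$ and $\psi'$ independently gives
\begin{equation}
G(0)\le\int d\nu\left[\frac{a^2}p+\frac{\big(1+a(3/p-t)\big)^2}t\right]=\frac{\pi^4}{16}+\frac32\zeta(3)\,a+\frac{19\pi^2}{24}\,a^2 .
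\end{equation}
Here we used $\int p^2W\,dp=\pi^2/6$, $\int p\,dp/\sinh p=\pi^2/4$ and $\int p^2dp/\sinh p=7\zeta(3)/2$. The best choice of $a$ yields
\begin{equation}
G(0)\le\frac{\pi^4}{16}-\frac{27\zeta(3)^2}{38\pi^2}<5.9841 .
\end{equation}

Finally, $K(\lambda)=1/G(\lambda)$ is the minimum of $\int d\nu\,(p\psi'^2+U\psi^2)$ subject to $\int\psi\,d\nu=1$. As a minimum of increasing affine functions of $\lambda$, it is nondecreasing and concave. With $\lambda_0=2/9$, define $\xi$ by
\begin{equation}\label{xi}
1-\frac1r=\frac{K(\lambda_0)-K(\theta_s\lambda_0)}{K(\lambda_0)}=\xi\,(1-\theta_s).
\end{equation}
By concavity, the slope of the chord of $K$ over $[\theta_s\lambda_0,\lambda_0]$ lies between the slopes over $[\lambda_0,1/2]$ and $[0,\lambda_0]$. Hence
\begin{equation}
\frac45\left[\frac{G(2/9)}{G(1/2)}-1\right]\le\xi\le1-\frac{G(2/9)}{G(0)} .
\end{equation}
The bounds above give $0.2134<\xi<0.2224$. Inserting eq.~\eqref{xi} in eq.~\eqref{SLL} gives eq.~\eqref{light}.

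\section{Derivation of equation (\ref{heavy})}\label{appD}
Let $m=m_s/T$ and $\theta_s=0$. In eq.~\eqref{D} we have $|x|\le\min(v,v')$, so the square bracket lies between $1$ and $1+v^2/2$. It follows that $D(v,1)\ge2/3$ as a matrix, and that $\operatorname{tr}D(v,v')\le(2+v^2)/v'$. Moreover, $\int dp'\,p'\omega'W=\int_m^\infty\omega'^2W\,d\omega'\le\pi^2/6$. Equation~\eqref{calD} then gives, for every $m$,
\begin{equation}\label{Db}
\mathcal D(1)\ge\frac89,\qquad \mathcal D(v)\ge\frac{16}{27},\qquad \mathcal D_L+2\mathcal D_T\le2+v^2 .
\end{equation}
For the light quarks, the first inequality gives $G_u\le\frac98G(1/4)$. The third, with a trial function $\chi\propto p$, gives $G_u\ge I_0^2/I_1$ at $\lambda=2/9$. Thus
\begin{equation}\label{Gu}
4.65<G_u<5.12 .
\end{equation}

For the strange quark the same trial function gives
\begin{equation}
G_s\ge\frac{\big[\int_m^\infty d\omega\,(\omega^2-m^2)^{3/2}W\big]^2}{\int_m^\infty d\omega\,\omega^2v\,(2+v^2)W}.
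\end{equation}
In the numerator we use $(\omega^2-m^2)^{3/2}\ge\omega^3-\frac32m^2\omega$. The right-hand side is negative for $\omega<m$, so the integral is at least $I_0-\frac32m^2\ln2$. In the denominator we use $v(2+v^2)\le1+2v^2$, the difference being $(1-v)(1-v+v^2)$. The denominator is then at most $\pi^2/2-2m^2f_F(m)$. For $m\le0.7$ we have $f_F(m)>0.33$, and therefore
\begin{equation}
G_s\ge\frac{(5.409-1.04\,m^2)^2}{4.935-0.66\,m^2}>5.2 .
\end{equation}
The last step holds because the fraction decreases with $m$ on this interval and equals $5.205$ at $m=0.7$. By eq.~\eqref{Gu}, $r>1$ and $S>0$.

For an upper bound we use the second inequality of eq.~\eqref{Db} together with eq.~\eqref{ibp}, and drop the term in $\psi'^2$. Maximizing the integrand over $\psi$ gives
\begin{equation}
G_s\le\frac{27}{16}\int dp\,\frac{p^3vW}t=\frac{27}{16}\int_m^\infty d\omega\,\frac{(\omega^2-m^2)^{3/2}}{2\sinh\omega}\le\frac{27}{16}\,\frac{3m^2K_2(m)}{1-e^{-2m}},
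\end{equation}
where $K_2$ is the modified Bessel function. The integral decreases with $m$, and $K_2(2.5)\simeq0.1215$ gives $G_s<3.9$ for all $m\ge2.5$. By eq.~\eqref{Gu}, $r<1$ and $S<0$. The same bound gives $r\to0$, and hence $S\to-\mu_B/(5eT)$, for $m\to\infty$.

\end{document}
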